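\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{corollaryletter}[theoremletter]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\halo}{\mathscr{L}}
\newcommand{\Fol}{\textup{F\o l}}
\newcommand{\Shuf}{\mathsf{Shuffler}}
\newcommand{\Clon}{\mathsf{Cloner}_{\F}}
\newcommand{\Upcl}{\mathsf{Upcloner}_{\F}}
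\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{Sharp isoperimetric profiles of lamplighter-like groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be any infinite finitely generated amenable group and let $p\ge1$. We determine the $\ell^p$-isoperimetric profiles of lampshufflers, lampjugglers, lampdesigners, lampcloners and nilpotent wreath products over $H$ in terms of the $\ell^p$-profile of $H$. For these groups, this closes the gap between the bounds of Correia and Dumoncel. We also strengthen their lower bound on the F\o lner function of a general halo product.

The regularity assumption on $H$ under which earlier results were stated turns out to hold for every $H$. Finally, we construct a base group of exponential growth for which the previous upper bound on the profile of the lampshuffler is not sharp, and which answers two questions of Correia and Dumoncel.
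\end{abstract}

{\small\noindent\textbf{MSC-classification:} Primary 20F65; Secondary 20F69.}

\tableofcontents

\section{Introduction}

Volume growth cannot tell apart two groups of exponential growth, but in the amenable case isoperimetric profiles often can. Erschler~\cite{Ers03} computed the profile of a wreath product from those of its factors. Correia and Dumoncel~\cite{CD25} took up the same problem for the halo products of Genevois and Tessera~\cite{GT24}, and obtained two bounds which agree under suitable hypotheses on the base group. In this paper we give exact formulas for the standard families of halo products, valid over every base group.

\paragraph{Profiles and F\o lner functions.}
Let $G$ be an amenable group with a finite symmetric generating set $S_G$, and let $1\le p<\infty$. For a finitely supported $f\colon G\to\mathbb{R}_+$, put $\|\nabla f\|_p^p=\sum_{g\in G,\,s\in S_G}|f(gs)-f(g)|^p$. The \emph{$\ell^p$-F\o lner function} and, for infinite $G$, the \emph{$\ell^p$-isoperimetric profile} are
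\[
\Fol_{p,G}(x)=\min\bigl\{|\supp f| : f\ne0,\ x\|\nabla f\|_p\le\|f\|_p\bigr\},\qquad
j_{p,G}(v)=\sup_{0<|\supp f|\le v}\frac{\|f\|_p}{\|\nabla f\|_p}.
\]
Throughout the paper, $H$ denotes an infinite finitely generated amenable group.

\paragraph{Lampshufflers.}
The lampshuffler $\Shuf(H)=\mathsf{FSym}(H)\rtimes H$ is built from the finitely supported permutations of $H$. Saloff-Coste and Zheng~\cite{SCZ21} bounded its profile from below in terms of the profile of $H$. They, and Erschler and Zheng~\cite{EZ20}, bounded it from above in terms of the growth of $H$, which settles the case of polynomial growth. The best estimate in terms of the profiles of $H$ is \cite[Theorem~A]{CD25}:
\begin{equation}\label{eq:oldshuf}
j_{p,H}\Bigl(\frac{\ln v}{\ln\ln v}\Bigr)\preccurlyeq j_{p,\Shuf(H)}(v)\preccurlyeq j_{1,H}(\ln v).
\end{equation}
It is stated under \emph{Assumption}~$(\star)$, namely $j_{p,H}(Cv)=O(j_{p,H}(v))$ for all $C>0$. The two sides differ in the exponent $p$ and by the double logarithm. We show that the left side is always the true value.

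\begin{theoremletter}[see Corollary~\ref{cor:profiles}]\label{thA}
For every $H$ and every $p\ge1$,
\[
j_{p,\Shuf(H)}(v)\simeq j_{p,H}\Bigl(\frac{\ln v}{\ln\ln v}\Bigr).
\]
\end{theoremletter}

Assumption~$(\star)$ goes back to~\cite{Ers03} and is still imposed in~\cite{CD26,Dum26}. It can be dropped everywhere.

\begin{theoremletter}[see Theorem~\ref{th:doubling}]\label{thB}
For every $H$, every $p\ge1$ and every $x\ge1$, one has $\Fol_{p,H}(x)\le\frac9{10}\Fol_{p,H}(60px)$. In particular, Assumption~$(\star)$ always holds.
\end{theoremletter}

\paragraph{Halo products.}
A halo product $\halo H=L(H)\rtimes H$ comes with subgroups $L(R)$, called blocks, indexed by the subsets $R\subset H$; see Section~\ref{sec:halo}. When the order of a block over a finite set $R$ is finite and depends only on $|R|$, it is denoted by $\Lambda(|R|)$. In this case, the main theorem of Correia and Dumoncel \cite[Theorem~D]{CD25} gives
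\begin{equation}\label{eq:oldhalo}
\exp\bigl(c\,\Fol_{1,H}(x)\bigr)\preccurlyeq\Fol_{p,\halo H}(x)\preccurlyeq\Fol_{p,H}(x)\,\Lambda\bigl(C\,\Fol_{p,H}(x)\bigr),
\end{equation}
provided that $\halo H$ is naturally generated and large-scale commutative in their sense. For finitely generated blocks, their lower bound reads $\Fol_{1,K}(x)^{c\,\Fol_{1,H}(x)}$, where $K$ is the block over an edge. Our main result is the following.

\begin{theoremletter}[see Theorems~\ref{th:general} and~\ref{th:sharp}]\label{thC}
Let $p\ge1$ and let $\halo H$ be a finitely generated amenable halo product.
\begin{enumerate}[label=(\roman*)]
\item For every finite $R\subset H$ and every non-trivial finitely generated subgroup $K\le L(R)$,
\[
\Fol_{p,\halo H}(x)\succcurlyeq\Fol_{p,K}(x)^{\Fol_{p,H}(x)}.
\]
This is an equivalence when $\halo H=K\wr H$.
\item If $\halo H$ is a lamplighter, lampshuffler, lampjuggler, lampdesigner, lampcloner or nilpotent wreath product with finite blocks, then
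\[
\Fol_{p,\halo H}(x)\simeq\Lambda\bigl(\Fol_{p,H}(x)\bigr).
\]
\end{enumerate}
\end{theoremletter}

Part~(i) needs neither commutativity nor natural generation, and it keeps the exponent $p$. For wreath products it extends the formulas of Erschler~\cite{Ers03} for $p=1$, and of Saloff-Coste and Zheng~\cite{SCZ16} for $p=2$, to all $p$ and all $H$. Part~(ii) says that the upper bound in~\eqref{eq:oldhalo} is attained for these families. We do not prove this for arbitrary halo products; see Question~\ref{q}.

\paragraph{Towards the proof of Theorem~\ref{thC}.}
The lower bound in~\eqref{eq:oldhalo} comes from a lamplighter subgraph, which records only a bounded amount of information per site. To record more, we let the lamplighter carry one label while it walks through a reserved part of $H$. We then forget the other labels of that part. What remains is a space of states on which walking costs nothing, and in which the carried label can interact with any site visited. An almost invariant function yields a finite set of states, each of which can be modified at about $\Fol_{p,H}$ sites without leaving the set. The size of such a set is then bounded by counting.

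Several ideas are borrowed. Passing to a set in which every point has many neighbours is Erschler's method of satisfactory sets~\cite{Ers03,EZ20}. The carried label imitates the extra point of the \emph{pocket extension} of Saloff-Coste and Zheng, a different group for which they proved the formula of Theorem~\ref{thA} when $p=1,2$~\cite{SCZ21}. In the proof of Theorem~\ref{thB}, we average over intersections with translates, as Mukherjee~\cite{Muk25} does to split finite sets. We finish with the classical argument of Freiman and Fournier~\cite{Fou77} that produces a subgroup from a set of very small doubling.

\paragraph{Consequences of Theorem~\ref{thC}.}
Since there is no hypothesis on the base, the formulas can be iterated. We write $\circ n$ for the $n$-th iterate, and $\F$ is a finite field.

\begin{corollaryletter}[see Corollary~\ref{cor:profiles}]
For every $H$, every $p\ge1$ and every $n\ge1$,
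\[
j_{p,\Shuf^{\circ n}(H)}(v)\simeq j_{p,H}\Bigl(\frac{\ln^{\circ n}v}{\ln^{\circ(n+1)}v}\Bigr),\qquad
j_{p,\Clon^{\circ n}(H)}(v)\simeq j_{p,H}\Bigl(\sqrt{\ln^{\circ n}v}\Bigr).
\]
\end{corollaryletter}

If $H$ has polynomial growth of degree $d$, the second profile is $(\ln^{\circ n}v)^{1/2d}$, as predicted in \cite[Section~5]{CD25}. That section also asks whether $j_{p,H}(v/\ln v)\simeq j_{p,H}(v)$, and whether $j_{p,H}(\sqrt v)\simeq j_{p,H}(v)$, for all $H$ that do not have polynomial growth. Both answers are negative.

\begin{theoremletter}[see Theorem~\ref{th:example}]\label{thE}
There is an elementary amenable group $H$ of exponential growth such that $j_{p,H}(v/\ln v)\not\simeq j_{p,H}(v)$ for every $p\ge1$.
\end{theoremletter}

Thus the upper bound in~\eqref{eq:oldshuf} can fail to be sharp in exponential growth, even for $p=1$.

\paragraph{Plan of the paper.}
Section~\ref{sec:prelim} contains the preliminaries and the proof of Theorem~\ref{thB}. Section~\ref{sec:halo} describes halo products and their spaces of states. The bounds on F\o lner functions are proved in Section~\ref{sec:folner}. They are assembled in Section~\ref{sec:profiles}, where Theorem~\ref{thE} is also proved. Section~\ref{sec:regular} gives applications to regular maps. Appendix~\ref{app} treats lampupcloners, the remaining example of~\cite{CD25}.

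\section{Notations and preliminaries}\label{sec:prelim}

\subsection{Notations}

We write $f\preccurlyeq g$ if $f(x)\le Cg(Cx)$ for some $C$ and all large $x$, and $f\simeq g$ if also $g\preccurlyeq f$. We write $f\asymp g$ if $f/g$ is eventually bounded above and below by positive constants. The exponent $p$ is fixed, and
\[
\Phi=\Fol_{p,H}.
\]

In the definition of $j_{p,G}$, one may restrict to connected supports containing the identity. Hence the supremum is attained, and
\begin{equation}\label{eq:inverse}
\Fol_{p,G}(x)\le v\iff x\le j_{p,G}(v).
\end{equation}
If $w\in G$ has word length $|w|$, then
\begin{equation}\label{eq:word}
\|f(\cdot\,w)-f\|_p\le|w|\,\|\nabla f\|_p.
\end{equation}
So a change of generating set only rescales the variable of $\Fol_{p,G}$ by a bounded factor, and we choose generating sets freely. If $K\le G$ and $S_K\subset S_G$, restricting a function to a suitable left coset of $K$ shows that $\Fol_{p,K}\le\Fol_{p,G}$.

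\subsection{The mass of a small set}

We shall repeatedly use the following inequality of Nash type.

\begin{lemma}\label{lem:nash}
Let $G$ be a finitely generated amenable group, possibly finite. For every finitely supported $f\colon G\to\mathbb{R}_+$, every finite $E\subset G$ and every $x>0$,
\[
\|f\one_E\|_p\le x\|\nabla f\|_p+\Bigl(\frac{|E|}{\Fol_{p,G}(x)}\Bigr)^{1/p}\|f\|_p .
\]
\end{lemma}

\begin{proof}
Let $t=\|f\|_p/\Fol_{p,G}(x)^{1/p}$ and $f'=\max(f-t,0)$. The support of $f'$ has fewer than $\Fol_{p,G}(x)$ points. Therefore $\|f'\|_p\le x\|\nabla f'\|_p\le x\|\nabla f\|_p$. Now use $f\one_E\le f'+t\one_E$.
\end{proof}

\subsection{Assumption $(\star)$ always holds}

\begin{theorem}\label{th:doubling}
For all $x\ge1$, one has $\Phi(x)\le\frac9{10}\Phi(60px)$. Consequently, for every $a\ge1$ there is $b\ge1$ such that
\begin{equation}\label{eq:doubling}
a\Phi(x)\le\Phi(bx)\ \text{ for all }x\ge1,\qquad j_{p,H}(av)\le b\,j_{p,H}(v)\ \text{ for all large }v.
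\end{equation}
\end{theorem}

\begin{proof}
Let $C=60p$. Choose $f\ge0$ with $\|f\|_p=1$ and $\|\nabla f\|_p\le1/(Cx)$, whose support $A$ has $\Phi(Cx)$ points. Suppose for a contradiction that $\Phi(x)>\frac9{10}|A|$, and let
\[
P=\bigl\{g\in H:|A\setminus gA|<\tfrac1{10}|A|\bigr\}.
\]
The function $g\mapsto|A\setminus gA|$ is symmetric and subadditive. Hence $1\in P=P^{-1}$, and $|A\cap gA|>\frac35|A|$ for $g\in P^4$. Since $\sum_g|A\cap gA|=|A|^2$, we get
\begin{equation}\label{eq:P4}
|P^4|\le\tfrac53|A|.
\end{equation}

Put $f_g(y)=f(y)f(gy)$. If $g\notin P$, the support of $f_g$ has at most $\frac9{10}|A|<\Phi(x)$ points, so $\|f_g\|_p\le x\|\nabla f_g\|_p$. Moreover,
\[
\sum_{g\in H}\|\nabla f_g\|_p^p=\sum_{s\in S_H}\sum_{y,y'\in H}|f(ys)f(y's)-f(y)f(y')|^p\le\bigl(2\|\nabla f\|_p\bigr)^p,
\]
by Minkowski's inequality applied to $(f(ys)-f(y))f(y's)+f(y)(f(y's)-f(y'))$. It follows that
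\[
\sum_{y\in H}f(y)^p\,\|f\one_{H\setminus Py}\|_p^p=\sum_{g\notin P}\|f_g\|_p^p\le(2/C)^p .
\]
So there is $y\in H$ with $\|f\one_{H\setminus Py}\|_p\le2/C$. Lemma~\ref{lem:nash} with $E=Py$ gives $1-2/C\le1/C+(|P|/\Phi(x))^{1/p}$, whence
\[
|P|\ge(1-3/C)^p\,\Phi(x)\ge\tfrac{19}{20}\cdot\tfrac9{10}|A|>\tfrac56|A|.
\]
With~\eqref{eq:P4}, this yields $|P^4|<2|P|$. For $g\in P^3$, the subsets $gP$ and $P$ of $P^4$ must therefore meet, so $g\in P^2$. Thus $Q=P^2$ is a finite subgroup containing $P$.

As $H$ is infinite, some $s\in S_H$ satisfies $Qys\neq Qy$, and these two cosets are then disjoint. We obtain
\[
\|\nabla f\|_p\ge\|f\one_{Qy}\|_p-\|f\one_{Qys}\|_p\ge1-4/C>1/C,
\]
a contradiction.

Iteration gives the first inequality in~\eqref{eq:doubling}. For the second, apply the first to $x=j_{p,H}(av)/b$ and use~\eqref{eq:inverse}.
\end{proof}

\section{Halo products}\label{sec:halo}

\subsection{Definition and examples}

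\begin{definition}[\cite{GT24}]
A \emph{halo} over $H$ consists of a group $L(H)$, subgroups $L(R)$ for $R\subset H$, and an action $(h,\sigma)\mapsto{}^h\sigma$ of $H$ on $L(H)$ by automorphisms. One requires that
\[
L(\emptyset)=\{1\},\qquad L(R\cap R')=L(R)\cap L(R'),\qquad{}^hL(R)=L(hR),
\]
and that the $L(R)$ with $R$ finite generate $L(H)$. The \emph{halo product} $\halo H$ is $L(H)\rtimes H$, with the law $(\sigma,h)(\sigma',h')=(\sigma\,{}^h\sigma',hh')$. It is \emph{consistent} if $|L(R)|=\Lambda(|R|)<\infty$ for all finite $R$ and some function $\Lambda$.
\end{definition}

A finitely generated halo product is generated by $H$ and one block $L(R)$ with $R$ finite. If it is consistent, then $L(H)$ is locally finite, so $\halo H$ is amenable. Also $\Lambda(m+n)\ge\Lambda(m)\Lambda(n)$, because blocks over disjoint sets meet trivially.

Let $F$ be a non-trivial finite group and $\F$ a finite field. The following halo products are consistent and finitely generated; see~\cite{GT24,CD25}. To each we attach a function $\lambda$ such that $\ln\Lambda(n)=O(\lambda(n))$.
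\begin{itemize}
\item \emph{Lamplighters} $F\wr H$. Here $L(R)=\bigoplus_RF$ and $\lambda(t)=t$.
\item \emph{Lampshufflers, lampjugglers and lampdesigners.} Here $L(R)$ is, respectively, $\mathsf{FSym}(R)$, $\mathsf{FSym}(R\times\{1,\dots,r\})$ and $F\wr_R\mathsf{FSym}(R)$. All three contain $\Shuf(H)$, and $\lambda(t)=t\ln t$.
\item \emph{Lampcloners} $\Clon(H)$. Let $V$ be the $\F$-vector space with basis $(e_y)_{y\in H}$. For finite $R$, the block $L(R)\cong\mathrm{GL}_{|R|}(\F)$ acts on the span of $(e_y)_{y\in R}$ and fixes the other basis vectors. Here $\lambda(t)=t^2$.
\item \emph{Nilpotent wreath products} of class $k\ge1$, with $F$ abelian. Here $L(R)$ is the largest quotient of nilpotency class at most $k$ of the free product of copies $F_y$ of $F$, for $y\in R$. The intersection axiom follows from the retractions $L(H)\to L(R)$. For finite $R$, the $i$-th lower central factor of $L(R)$ is a quotient of $(F^R)^{\otimes i}$, so we take $\lambda(t)=t^k$.
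\end{itemize}
We call these the \emph{standard} halo products. All of them satisfy $\Lambda(n)\ge n$.

\subsection{Readouts}\label{sec:readouts}

Fix $k\ge1$ and a set $R=\{r_0,\dots,r_k\}$ of $k+1$ elements of $H$. Let $N\subset H$ be maximal such that the translates $nR$, $n\in N$, are pairwise disjoint. By maximality, for each $h\in H$ we can choose $\nu(h)\in N\cap hRR^{-1}$. Put
\[
Y_i=Nr_i,\qquad y_i(h)=\nu(h)r_i\in Y_i\qquad(0\le i\le k).
\]
The sets $Y_i$ are pairwise disjoint, the elements $h^{-1}\nu(h)$ form a finite set, and $\nu$ is at most $|R|^2$-to-one.

\begin{definition}
Let $\halo H$ be a consistent halo product and let $K=L(R)$. A \emph{readout} consists of a set $Z$ of \emph{states}, a map $\pi\colon\halo H\to Z$ and, for each $h\in H$, a right action $(z,\kappa)\mapsto z\cdot_h\kappa$ of $K$ on $Z$, subject to two conditions.
\begin{enumerate}[label=(R\arabic*)]
\item For all $(\sigma,h)\in\halo H$ and $\kappa\in K$, one has $\pi(\sigma\,{}^{\nu(h)}\kappa,h)=\pi(\sigma,h)\cdot_h\kappa$.
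\item For $h\in H$ and $s\in S_H$, there are elements $\theta_{h,s}\in L(H)$ such that $\pi(\sigma\theta_{h,s},hs)=\pi(\sigma,h)$ for all $\sigma$, and the elements ${}^{h^{-1}}\theta_{h,s}$ form a finite set.
\end{enumerate}
\end{definition}

Condition (R2) says that the lamplighter can take a step, at bounded cost, without changing the state. In the next two examples it walks along $Y_0$, and the coordinate $*$ is the label that it carries.

\begin{example}[Lampshufflers]\label{ex:shuf}
Take $k=1$, and let $Z$ be the set of injections $\{*\}\sqcup Y_1\to H$. Define $z=\pi(\sigma,h)$ by
\[
z(*)=\sigma(y_0(h)),\qquad z(y)=\sigma(y)\quad(y\in Y_1).
\]
The non-trivial element of $K$ acts at $h$ by exchanging the values $z(*)$ and $z(y_1(h))$, which gives (R1). Let $\theta_{h,s}$ be the transposition of $y_0(h)$ and $y_0(hs)$, or the identity if these points coincide. It fixes $Y_1$ pointwise, and $\sigma\theta_{h,s}(y_0(hs))=\sigma(y_0(h))$. The points $h^{-1}y_0(h)$ and $h^{-1}y_0(hs)$ range over a finite set, so (R2) holds.
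\end{example}

\begin{example}[Lampcloners]\label{ex:clon}
Take $k=2$, and let $Z$ be the set of linearly independent families $(z_y)$ in $V$ indexed by $\{*\}\sqcup Y_1\sqcup Y_2$. Define $z=\pi(\sigma,h)$ by
\[
z_*=\sigma(e_{y_0(h)}),\qquad z_y=\sigma(e_y)\quad(y\in Y_1\sqcup Y_2).
\]
The group $K=\mathrm{GL}_3(\F)$ acts at $h$ by right multiplication on the row $(z_*,z_{y_1(h)},z_{y_2(h)})$. We take for $\theta_{h,s}$ the permutation matrix of the transposition used in Example~\ref{ex:shuf}. Conditions (R1) and (R2) are checked in the same way.
\end{example}

\begin{example}[Nilpotent wreath products]\label{ex:nil}
This is a variant of the Magnus representation. Let $k$ be the class, and choose a prime $q$ and an epimorphism $\chi\colon F\to\F_q$. Put $W_0=\F_q$ and $W_i=W_{i-1}^{Y_i}$ for $1\le i\le k$. Write $w\delta_y$ for the function equal to $w$ at $y$ and to $0$ elsewhere.

For $y\in Y_i$ with $i\ge1$, let $a\in F_y$ act on $(u_0,\dots,u_k)\in W_0\times\dots\times W_k$ by adding $\chi(a)u_{i-1}\delta_y$ to $u_i$. Let the other factors $F_y$ act trivially. These linear maps are unitriangular with $k+1$ blocks, so they generate a group of class at most $k$. We thus get a right action of $L(H)$, which preserves $Z=\{1\}\times W_1\times\dots\times W_k$. Fix $z_0\in Z$. Then
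\[
\pi(\sigma,h)=z_0\cdot\sigma,\qquad z\cdot_h\kappa=z\cdot{}^{\nu(h)}\kappa,\qquad\theta_{h,s}=1
\]
define a readout.
\end{example}

\section{Estimates of F\o lner functions}\label{sec:folner}

\subsection{Upper bounds: almost invariant functions}

These bounds are known; see \cite[Proposition~4.1]{CD25} and \cite{Ers03,SCZ16,SCZ21}. We recall the short constructions.

\begin{proposition}\label{prop:upper}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $\halo H$ is consistent and generated by $S_H\cup L(R)$ with $R$ finite, then $\Fol_{p,\halo H}(x)\le\Phi(x)\Lambda(|R|\Phi(x))$.
\item If $K$ is finitely generated and amenable, then $\Fol_{p,K\wr H}(x)\le\Phi(2x)\Fol_{p,K}(2x)^{\Phi(2x)}$ for the generating set $S_H\cup S_K$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), let $\varphi$ realise $\Phi(x)$ and let $U=\supp\varphi$. The function $f(\sigma,h)=\varphi(h)\one_{L(UR)}(\sigma)$ is right invariant under $L(R)$. Hence $\|\nabla f\|_p/\|f\|_p=\|\nabla\varphi\|_p/\|\varphi\|_p$, and its support has $|U|\Lambda(|UR|)$ points.

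For (ii), let $\varphi$ and $\psi$ realise $\Phi(2x)$ and $\Fol_{p,K}(2x)$, and let $U=\supp\varphi$. Put $f(\sigma,h)=\varphi(h)\prod_{y\in U}\psi(\sigma(y))$ if $\sigma$ is trivial outside $U$, and $f(\sigma,h)=0$ otherwise. Then
\[
\frac{\|\nabla f\|_p^p}{\|f\|_p^p}=\frac{\|\nabla\varphi\|_p^p}{\|\varphi\|_p^p}+\frac{\|\nabla\psi\|_p^p}{\|\psi\|_p^p}\le x^{-p}.\qedhere
\]
\end{proof}

\subsection{A general lower bound: pruning cosets}

The following lemma takes the place of large-scale commutativity.

\begin{lemma}\label{lem:split}
Let $(K_i)_{i\in I}$ be subgroups of a group $\Gamma$, and let $m\ge1$. Assume that for each $i$ there is a subgroup $\Gamma_i$ with $\Gamma_i\cap K_i=\{1\}$, which contains $K_{i'}$ for all but at most $m$ indices $i'$. Let $t\ge1$, and let $A\subset\Gamma$ be finite and non-empty. If every $a\in A$ satisfies $|A\cap aK_i|\ge t$ for at least $d$ indices $i$, then $|A|\ge t^{d/m}$.
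\end{lemma}

\begin{proof}
We use induction on $\lceil d\rceil$, the case $d\le0$ being trivial. Pick $a\in A$ and $i$ with $|A\cap aK_i|\ge t$. Distinct points of $aK_i$ lie in distinct left cosets of $\Gamma_i$, so $A$ meets at least $t$ such cosets. Let $A'$ be the intersection of $A$ with one of them. If $a'\in A'$ and $K_{i'}\le\Gamma_i$, then $A\cap a'K_{i'}\subset A'$. So $A'$ satisfies the hypothesis with $d-m$ in place of $d$, and $|A|\ge t\cdot t^{(d-m)/m}$.
\end{proof}

\begin{theorem}\label{th:general}
Let $G=\halo H$ be a finitely generated amenable halo product, let $R\subset H$ be finite, and let $K\le L(R)$ be non-trivial and finitely generated. There is $C>0$ such that
\[
\Fol_{p,G}(Cx)\ge\Fol_{p,K}(x)^{\Phi(x)}\qquad\text{for all }x\ge1.
\]
Moreover, $\Fol_{p,K\wr H}(x)\simeq\Fol_{p,K}(x)^{\Phi(x)}$.
\end{theorem}

\begin{proof}
Write $\Psi=\Fol_{p,K}$, and assume that $S_G\supset S_H\cup S_K$. Fix $\eps>0$ with $2\eps+\eps^{1/p}+2^{-1/p}<1$. Choose $f\ge0$ on $G$ with $\|f\|_p=1$, $\|\nabla f\|_p\le\eps/x$ and $|\supp f|=\Fol_{p,G}(x/\eps)$.

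Start from $B=\supp f$, and perform the following deletions as long as one is possible.
\begin{itemize}
\item If a left coset of $H$ meets $B$ in a non-empty set of at most $\eps\Phi(x)$ points, delete these points.
\item If a left coset of $K$ meets $B$ in a non-empty set of at most $\Psi(x)/2$ points, delete these points.
\end{itemize}
No coset is used twice. Apply Lemma~\ref{lem:nash} in each coset, and sum over the cosets with Minkowski's inequality. The $\ell^p$-norm of $f$ on the points removed by the first rule is at most $\eps+\eps^{1/p}$. On those removed by the second rule it is at most $\eps+2^{-1/p}$. By the choice of $\eps$, the final set $B$ is non-empty.

Let $A$ be the projection of $B$ to $L(H)$. Note that $(\sigma,h)H=\{\sigma\}\times H$ and $(\sigma,h)K=\sigma\,{}^hK\times\{h\}$. Hence for every $\sigma\in A$ there are more than $\eps\Phi(x)$ elements $h\in H$ with $|A\cap\sigma\,{}^hK|>\Psi(x)/2$. As $\Psi(x)$ is an integer, for these $h$ we have
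\[
|A\cap\sigma\,{}^hK|\ge\frac{\Psi(x)+1}2\ge\Psi(x)^{1/2}.
\]
The subgroup $\Gamma_h=L(H\setminus hR)$ meets ${}^hK\le L(hR)$ trivially, and it contains ${}^{h'}K$ unless $h'\in hRR^{-1}$. Lemma~\ref{lem:split} with $m=|R|^2$ gives
\[
\Fol_{p,G}(x/\eps)\ge|A|\ge\Psi(x)^{\eps\Phi(x)/(2|R|^2)}.
\]
The constant in the exponent is removed by~\eqref{eq:doubling}.

For $K\wr H$, note that $\Psi(x)\ge2$ for $x\ge1$. Thus Proposition~\ref{prop:upper}(ii) gives the upper bound $\Psi(2x)^{2\Phi(2x)}$, and~\eqref{eq:doubling} applies again.
\end{proof}

\subsection{Sharp lower bounds: counting states}

Given a readout and a subset $A\subset Z$, we say that $h\in H$ is \emph{open} at $z\in A$ if the orbit $z\cdot_hK$ is contained in $A$.

\begin{proposition}\label{prop:transfer}
Let $G=\halo H$ be a finitely generated consistent halo product with a readout. There is $\eps>0$ with the following property. For every $x\ge1$, there is a non-empty set $A\subset Z$ with $|A|\le\Fol_{p,G}(x/\eps)$ such that at least $\eps\Phi(x)$ elements of $H$ are open at each $z\in A$.
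\end{proposition}

\begin{proof}
For $s\in S_H$ and $\kappa\in K$, consider the bijections of $G$
\[
T_s(\sigma,h)=(\sigma\theta_{h,s},hs),\qquad T_\kappa(\sigma,h)=(\sigma\,{}^{\nu(h)}\kappa,h).
\]
For each of these maps $T$, the element $g^{-1}T(g)$ takes finitely many values as $g$ ranges over $G$. By~\eqref{eq:word}, there is a constant $M$ such that $\sum_T\|f\circ T-f\|_p\le M\|\nabla f\|_p$ for all $f$. Fix $\eps>0$ so small that
\begin{equation}\label{eq:eps}
|K|^{1/p}\bigl(M\eps+\eps^{1/p}\bigr)<1-M\eps .
\end{equation}
Choose $f\ge0$ with $\|f\|_p=1$, $\|\nabla f\|_p\le\eps/x$ and $|\supp f|=\Fol_{p,G}(x/\eps)$.

\emph{Step 1: projection to the states.} Define $\Pi\colon G\to Z\times H$ by $\Pi(\sigma,h)=(\pi(\sigma,h),h)$. By (R1) and (R2), we have $\Pi T_s=t_s\Pi$ and $\Pi T_\kappa=t_\kappa\Pi$ for the bijections
\[
t_s(z,h)=(z,hs),\qquad t_\kappa(z,h)=(z\cdot_h\kappa,h).
\]
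Put $\varphi(\xi)=\|f\one_{\Pi^{-1}(\xi)}\|_p$ for $\xi\in Z\times H$. Then $\|\varphi\|_p=1$ and $|\supp\varphi|\le|\supp f|$. Each $T$ maps $\Pi^{-1}(\xi)$ bijectively onto $\Pi^{-1}(t\xi)$, where $t$ is the corresponding map. The triangle inequality in each fibre therefore gives $\|\varphi\circ t-\varphi\|_p\le\|f\circ T-f\|_p$. Writing $\varphi_z=\varphi(z,\cdot)$, we obtain
\begin{equation}\label{eq:push}
\Bigl(\sum_{z\in Z}\|\nabla\varphi_z\|_p^p\Bigr)^{1/p}\le\frac{M\eps}x,\qquad\sum_{\kappa\in K}\|\varphi\circ t_\kappa-\varphi\|_p\le M\eps .
\end{equation}

\emph{Step 2: pruning.} The sets $(z\cdot_hK)\times\{h\}$, which we call cells, partition $Z\times H$ and have at most $|K|$ points each. The function $\psi=\min_{\kappa\in K}\varphi\circ t_\kappa$ is constant on cells. It satisfies $0\le\varphi-\psi\le\sum_\kappa|\varphi\circ t_\kappa-\varphi|$, so $\|\psi\|_p\ge1-M\eps$.

Start from $B=\supp\psi$, a finite union of cells. As long as there is $z$ for which the set $E_z=\{h:(z,h)\in B\}$ is non-empty and has fewer than $\eps\Phi(x)$ points, delete all cells that meet $\{z\}\times E_z$. No $z$ is used twice. Below, $E_z$ denotes this set at the moment when $z$ is used. By Lemma~\ref{lem:nash}, Minkowski's inequality and~\eqref{eq:push}, the $\ell^p$-norm of $\psi$ on the deleted cells is at most
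\[
|K|^{1/p}\Bigl(\sum_{z\text{ used}}\|\varphi_z\one_{E_z}\|_p^p\Bigr)^{1/p}\le|K|^{1/p}\bigl(M\eps+\eps^{1/p}\bigr).
\]
By~\eqref{eq:eps}, the final set $B$ is non-empty. Let $A$ be its projection to $Z$. Since $B$ is a union of cells, $h$ is open at $z$ whenever $(z,h)\in B$. So $A$ has the required properties.
\end{proof}

For lampcloners and nilpotent wreath products we need a second counting lemma. It says that copying a register into many free sites multiplies its information content.

\begin{lemma}\label{lem:layer}
Let $A$ be a finite non-empty set, $W$ an abelian group and $Y$ a set. Consider maps $u\colon A\to W$ and $u'\colon A\to W^Y$. Let $d\ge8$ be an integer and let $n\ge2^d$. Assume that
\begin{enumerate}[label=(\alph*)]
\item $u$ takes at least $n$ values on each non-empty fibre of $u'$;
\item for each $z\in A$, there are at least $d$ points $y\in Y$ with $u'(z)+u(z)\delta_y\in u'(A)$.
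\end{enumerate}
Then $|u'(A)|\ge n^{d/2}$.
\end{lemma}

\begin{proof}
Fix $\omega_0\in u'(A)$. For $i=1,\dots,d$ in turn, choose a non-zero value $w_i$ of $u$ on the fibre over $\omega_{i-1}$. By (a), there are at least $n-1$ choices. By (b), we can then fix a point $a_i\in Y\setminus\{a_1,\dots,a_{i-1}\}$ such that $\omega_i=\omega_{i-1}+w_i\delta_{a_i}$ lies in $u'(A)$.

This produces at least $(n-1)^d$ sequences $(w_1,\dots,w_d)$. The function $\omega_d-\omega_0=\sum_iw_i\delta_{a_i}$ determines the sequence up to order. Since $n\ge2^d\ge4d^2$, we conclude that
\[
|u'(A)|\ge\frac{(n-1)^d}{d!}\ge\Bigl(\frac n{2d}\Bigr)^d\ge n^{d/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:count}
Consider one of the three readouts of Section~\ref{sec:readouts}, and let $d\ge8$ be an integer. Let $A\subset Z$ be finite and non-empty, with at least $|R|^2d$ open elements at each $z\in A$. Then
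\begin{enumerate}[label=(\roman*)]
\item $|A|\ge d!$ for the lampshuffler;
\item $|A|\ge2^{d^2/2}$ for the lampcloner;
\item $|A|\ge2^{d^k/2^{k-1}}$ for the nilpotent wreath product of class $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $z\in A$ and each $i$, the map $y_i$ takes at least $d$ values on the elements open at $z$.

(i) Fix $z_0\in A$. Choose distinct points $a_1,\dots,a_d\in Y_1$ one after another, so that each $z_i=z_{i-1}\circ(*\;a_i)$ lies in $A$. There are at least $d-i+1$ choices at step $i$. We have $z_d(a_1)=z_0(*)$ and $z_d(a_{i+1})=z_0(a_i)$ for $1\le i<d$. As $z_d$ is injective, it determines $(a_1,\dots,a_d)$. Hence $|A|\ge d!$.

(ii) Let $A'$ be a non-empty subset of $A$ obtained by prescribing the vectors $z_y=b_y$ for all $y\in Y_1$. If $h$ is open at $z\in A'$, then $A'$ contains
\begin{itemize}
\item the state obtained from $z$ by adding $b_{y_1(h)}$ to $z_*$;
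\item the state obtained from $z$ by adding $z_*$ to $z_{y_2(h)}$.
\end{itemize}
We apply Lemma~\ref{lem:layer} to $A'$, with $u(z)=z_*$ and $u'(z)=(z_y)_{y\in Y_2}$. The second operation gives (b). The first operation preserves $u'$, and the vectors $b_y$ are linearly independent. So the set of values of $u$ on a non-empty fibre of $u'$ satisfies Lemma~\ref{lem:split}, with $\Gamma=V$, $K_y=\F b_y$, $\Gamma_y=\sum_{y'\ne y}\F b_{y'}$, $m=1$ and $t=2$. This gives (a) with $n=2^d$, and thus $|A|\ge2^{d^2/2}$.

(iii) If $h$ is open at $z$ and $1\le i\le k$, then adding $u_{i-1}\delta_{y_i(h)}$ to the coordinate $u_i$ of $z$ gives a state in $A$. Put $n_1=2^d$ and $n_i=n_{i-1}^{d/2}$. We claim that $u_i$ takes at least $n_i$ values on each non-empty subset $A'\subset A$ obtained by prescribing $u_{i+1},\dots,u_k$. For $i=1$, this is Lemma~\ref{lem:split} in $W_1$, with $K_y=\F_q\delta_y$, $m=1$ and $t=2$. For $i\ge2$, apply Lemma~\ref{lem:layer} to $A'$ with $u=u_{i-1}$ and $u'=u_i$. Hypothesis (a) is the claim for $i-1$, and (b) is given by the operation above. The case $i=k$ proves (iii).
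\end{proof}

\section{Isoperimetric profiles of the standard halo products}\label{sec:profiles}

\subsection{Exact formulas}

\begin{theorem}\label{th:sharp}
Let $G=\halo H$ be a standard halo product, with its function $\lambda$. There is $C>0$ such that, for all large $x$,
\begin{equation}\label{eq:sharp}
\lambda(\Phi(x/C))\le\ln\Fol_{p,G}(x)\le\lambda(\Phi(Cx)).
\end{equation}
Moreover, $\Fol_{p,G}(x)\simeq\Lambda(\Phi(x))$.
\end{theorem}

\begin{proof}
We first show that there are $c,\eps>0$ such that $\ln\Fol_{p,G}(x/\eps)\ge c\lambda(\Phi(x))$ for large $x$. For lamplighters, this is Theorem~\ref{th:general}. For lampshufflers, lampcloners and nilpotent wreath products, combine Propositions~\ref{prop:transfer} and~\ref{prop:count} with $d=\lfloor\eps\Phi(x)/|R|^2\rfloor$, which tends to infinity with $x$. Lampjugglers and lampdesigners contain $\Shuf(H)$, so they inherit its bound.

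Conversely, Proposition~\ref{prop:upper}(i) gives $\ln\Fol_{p,G}(x)=O(\lambda(\Phi(x)))$. Since $\lambda(at)\ge a\lambda(t)$ for $a,t\ge1$, the multiplicative constants in both bounds can be moved into the argument of $\Phi$ by~\eqref{eq:doubling}. This proves~\eqref{eq:sharp}.

In the same way, $\ln\Lambda=O(\lambda)$ gives $\Lambda(\Phi(x))\preccurlyeq\Fol_{p,G}(x)$. The reverse inequality follows from Proposition~\ref{prop:upper}(i) and~\eqref{eq:doubling}, because $n\Lambda(|R|n)\le\Lambda(n)\Lambda(|R|n)\le\Lambda((|R|+1)n)$.
\end{proof}

\begin{corollary}\label{cor:profiles}
For every standard halo product and every $n\ge1$, one has $j_{p,\halo^{\circ n}H}(v)\asymp j_{p,H}(\ell_n(v))$, where
\begin{itemize}
\item $\ell_n(v)=\ln^{\circ n}v$ for lamplighters;
\item $\ell_n(v)=\ln^{\circ n}v/\ln^{\circ(n+1)}v$ for lampshufflers, lampjugglers and lampdesigners;
\item $\ell_n(v)=(\ln^{\circ n}v)^{1/2}$ for lampcloners;
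\item $\ell_n(v)=(\ln^{\circ n}v)^{1/k}$ for nilpotent wreath products of class $k$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $G=\halo H$ and $\ell(v)=\lambda^{-1}(\ln v)$, with $v$ large. If $x=j_{p,H}(\ell(v))/C$, then~\eqref{eq:inverse} and~\eqref{eq:sharp} give $\Fol_{p,G}(x)\le v$, that is, $x\le j_{p,G}(v)$. If $x=j_{p,G}(v)$, they give $\Phi(x/C)\le\ell(v)$, that is, $x\le Cj_{p,H}(\ell(v))$. Hence $j_{p,G}\asymp j_{p,H}\circ\ell$.

The group $G$ is again infinite, finitely generated and amenable, so we may iterate. In each case $\ell^{\circ n}\asymp\ell_n$, and~\eqref{eq:doubling} concludes the proof.
\end{proof}

By~\eqref{eq:doubling}, the relations $\simeq$ and $\asymp$ coincide on profiles. Since $\ell_n$ takes all large values, it follows that the $\ell^p$- and $\ell^q$-profiles of $\halo^{\circ n}H$ are equivalent if and only if those of $H$ are.

\begin{question}\label{q}
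Does $\Fol_{p,\halo H}\simeq\Lambda\circ\Fol_{p,H}$ hold for every finitely generated consistent halo product with $L(H)\neq\{1\}$?
\end{question}

\subsection{A base group for which the double logarithm matters}

The next theorem shows that the constant $a$ in~\eqref{eq:doubling} cannot be replaced by a function of $v$ tending to infinity, even for groups of exponential growth. The group is a diagonal product in the style of Brieussel and Zheng~\cite{BZ21}, but with finite cyclic bases.

\begin{theorem}\label{th:example}
Let $\omega(v)\le v$ be a positive function tending to infinity. There is a finitely generated elementary amenable group $H$ of exponential growth such that, for every $p\ge1$,
\[
\limsup_{v\to\infty}\frac{j_{p,H}(v)}{j_{p,H}(v/\omega(v))}=\infty .
\]
\end{theorem}

\begin{proof}
Let $a$ and $b$ be the generators of orders $2$ and $3$ of $\mathrm{PSL}_2(\Z)$. By Selberg's theorem (see \cite[Chapter~4]{Lub94}), the Cayley graphs of the groups $\mathrm{PSL}_2(\F_q)$, $q$ prime, with respect to $a$ and $b$ are expanders. Equivalently, there is $\beta>0$ such that every function $u$ on one of these groups, with mean $\bar u$, satisfies
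\begin{equation}\label{eq:expander}
\|u-\bar u\|_1\le\beta\bigl(\|u(\cdot\,a)-u\|_1+\|u(\cdot\,b)-u\|_1\bigr).
\end{equation}

Put $k_1=4$ and $k_{i+1}=32k_i^4$. Let $\Gamma_i=\mathrm{PSL}_2(\F_{q_i})$, with primes $q_i$ to be chosen, and let $\Delta_i=\Gamma_i\wr(\Z/2k_i\Z)$. In $\Delta_i$, consider the generator of the base, the lamp $a$ at position $0$, and the lamp $b$ at position $k_i$. As $i$ varies, these define three elements $t,a,b$ of $\prod_i\Delta_i$. Let $H=\langle t,a,b\rangle$, and set
\[
Q_i=k_{i+1}6^{k_{i+1}}\prod_{l<i}|\Gamma_l|^{2k_l},\qquad v_i=Q_i|\Gamma_i|^{2k_i}.
\]
As $Q_i$ does not depend on $q_i$, we can choose the primes successively so that $\omega(v_i)>2Q_i$.

\emph{Structure of $H$.} Let $L_n$ be generated by the elements $t^yat^{-y}$ and $t^ybt^{-y}$ with $0\le y<n$. If $n\le k_{i+1}$, these $2n$ elements occupy distinct positions in every $\Delta_l$ with $l>i$. Hence
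\[
|L_n|\le6^n\prod_{l\le i}|\Gamma_l|^{2k_l}.
\]
So the normal closure $L$ of $\{a,b\}$ is locally finite, and $H=L\rtimes\langle t\rangle$ is elementary amenable. The $2^n$ products of subsets of $\{t^yat^{-y}:0\le y<n\}$ are distinct and have length at most $3n$. Thus $H$ has exponential growth.

\emph{An almost invariant function.} Let $n=k_{i+1}$. Put $f(\sigma t^y)=\min(y+1,n-y)$ for $\sigma\in L_n$ and $0\le y<n$, and $f=0$ elsewhere. This function is right invariant under $a$ and $b$, and
\[
\|\nabla f\|_p^p\le2(n+1)|L_n|,\qquad\|f\|_p^p\ge\frac n2\Bigl(\frac n4\Bigr)^p|L_n|,\qquad|\supp f|\le v_i.
\]
Therefore $j_{p,H}(v_i)\ge n/32=k_i^4$.

\emph{A lower bound on supports.} Let now $f\ge0$ satisfy $\|f\|_p=1$ and $\|\nabla f\|_p\le k_i^{-3}$. The inequality $|r^p-s^p|\le p|r-s|(r^{p-1}+s^{p-1})$, H\"older's inequality and~\eqref{eq:word} give
\begin{equation}\label{eq:power}
\|f^p(\cdot\,w)-f^p\|_1\le2p\,|w|\,\|\nabla f\|_p .
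\end{equation}
Let $\mu$ be the image in $\Delta_i$ of the probability measure $f^p$. Let $E_y$ be the operator that averages over left cosets of the copy of $\Gamma_i$ at position $y$. The two generators of this copy have length at most $3k_i$. So~\eqref{eq:expander} and~\eqref{eq:power} give $\|\mu-E_y\mu\|_1\le12\beta p/k_i^2$.

The $2k_i$ operators $E_y$ are commuting contractions of $\ell^1$, and their product $E$ averages over left cosets of $\Gamma_i^{2k_i}$. For large $i$, we get $\|\mu-E\mu\|_1\le24\beta p/k_i\le\frac12$. Thus $E\mu$ gives mass at least $\frac12$ to $\supp\mu$, while $E\mu\le|\Gamma_i|^{-2k_i}$ pointwise. Consequently,
\[
\Fol_{p,H}(k_i^3)\ge\tfrac12|\Gamma_i|^{2k_i}>v_i/\omega(v_i).
\]
By~\eqref{eq:inverse}, this means that $j_{p,H}(v_i/\omega(v_i))<k_i^3$. The ratio in the statement therefore exceeds $k_i$ at $v=v_i$.
\end{proof}

Take $\omega(v)=\ln v$ for large $v$. By~\eqref{eq:doubling}, we get $j_{p,H}(v/\ln v)\not\simeq j_{p,H}(v)$, which is Theorem~\ref{thE}. Since $\sqrt v\le v/\ln v$, we also get $j_{p,H}(\sqrt v)\not\simeq j_{p,H}(v)$.

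\section{Applications to regular maps}\label{sec:regular}

A map between finitely generated groups is \emph{regular} if it is Lipschitz and its fibres have bounded size. Quasi-isometries are regular. By~\cite{DKLMT22}, a regular map $G\to G'$ between infinite finitely generated amenable groups forces $j_{p,G'}\preccurlyeq j_{p,G}$ for all $p\ge1$.

\begin{corollary}
Let $n,m\ge1$, and let $H$ and $H'$ be infinite finitely generated amenable groups.
\begin{enumerate}[label=(\roman*)]
\item Let $\halo$ be one of the standard constructions. If there is a regular map $\halo^{\circ n}H\to\halo^{\circ n}H'$, then $j_{p,H'}\preccurlyeq j_{p,H}$ for all $p\ge1$.
\item Suppose that $H$ and $H'$ have polynomial growth of degrees $d$ and $d'$. If $\Clon^{\circ n}(H)$ and $\Clon^{\circ m}(H')$ are quasi-isometric, then $n=m$ and $d=d'$.
\item For the group $H$ of Theorem~\ref{thE} and any non-trivial finite group $F$, there is no regular map $\Shuf(H)\to F\wr H$.
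\end{enumerate}
\end{corollary}

\begin{proof}
We use Corollary~\ref{cor:profiles} and~\eqref{eq:doubling}. In (i), we get $j_{p,H'}(\ell_n(v))=O(j_{p,H}(\ell_n(v)))$, and $\ell_n$ takes all large values. In (ii), we have $j_{1,H}(v)\simeq v^{1/d}$ by~\cite{CSC93}. So the two profiles are $(\ln^{\circ n}v)^{1/2d}$ and $(\ln^{\circ m}v)^{1/2d'}$, and they are equivalent only if $n=m$ and $d=d'$. In (iii), such a map would give $j_{p,H}(w)=O(j_{p,H}(w/\ln w))$ with $w=\ln v$, contradicting Theorem~\ref{thE}.
\end{proof}

\appendix
\section{Lampupcloners}\label{app}

The lampupcloner $\Upcl(\Z^d)$ of~\cite{CD25} is the halo product whose blocks are the groups of finitely supported upper unitriangular matrices over $\F$, for the lexicographic order. Here $\Lambda(n)=|\F|^{n(n-1)/2}$. These blocks contain no transpositions, so the readouts above are not available. For $d=1$, the method of Erschler and Zheng~\cite{EZ20} applies instead. For $d\ge2$ there is no profile to compute, contrary to what is stated in the June 2025 version of~\cite{CD25}.

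\begin{proposition}
One has $\Fol_{p,\Upcl(\Z)}(x)\simeq\exp(x^2)$. For $d\ge2$, the group $\Upcl(\Z^d)$ is not finitely generated.
\end{proposition}

\begin{proof}
The group $\Upcl(\Z)$ is generated by $\Z$ and $L(\{0,1\})$, so the upper bound follows from Proposition~\ref{prop:upper}(i).

For the lower bound, let $t_{a,b}=I+E_{a,b}$, where $E_{a,b}$ is a matrix unit. Let $\mathcal T$ be the set of the $n^2$ elements $t_{a,b}$ with $-n\le a<0<b\le n$. They commute, and they generate the direct sum of the groups $\langle t_{a,b}\rangle$. Each has length at most $Cn$ for some constant $C$. Indeed, $g=t_{a+1,a+2}\cdots t_{b-2,b-1}$ has length $O(n)$, and
\[
g\,t_{b-1,b}\,g^{-1}=I+\sum_{a<i<b}E_{i,b},\qquad t_{a,b}=[\,t_{a,a+1},\,g\,t_{b-1,b}\,g^{-1}].
\]
Let $f\ge0$ satisfy $\|f\|_p=1$ and $\|\nabla f\|_p\le1/(4pCn)$, and put $\mu=f^p$. By~\eqref{eq:power},
\[
\sum_{t\in\mathcal T}\sum_{\gamma}\min(\mu(\gamma),\mu(\gamma t))\ge\tfrac34n^2.
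\]
Starting from $B=\supp f$, repeatedly delete a point $\gamma$ for which fewer than $n^2/4$ elements $t\in\mathcal T$ satisfy $\{\gamma t,\gamma t^{-1}\}\cap B\ne\emptyset$. Charge each term of the sum to whichever of its two points is deleted first. A deleted point $\gamma$ is charged at most $\frac12n^2\mu(\gamma)$, so the final set $B$ is non-empty. Lemma~\ref{lem:split}, applied to the subgroups $\langle t\rangle$ with $m=1$, gives $|\supp f|\ge2^{n^2/4}$.

Now let $d\ge2$, and consider a finitely generated subgroup of $\Upcl(\Z^d)$. The non-zero off-diagonal entries of the matrices occurring in it lie at positions $(y,y')$ such that $y'-y$ belongs to the semigroup generated by a fixed finite set $P$ of positive vectors. Suppose that $(0,\dots,0,1,-l)$ is a sum of elements of $P$. Then all the summands vanish in the first $d-2$ coordinates. Exactly one of them is non-zero in coordinate $d-1$, and the others are positive in coordinate $d$. So $l$ is bounded in terms of $P$, and the subgroup is proper.
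\end{proof}

\begin{thebibliography}{DKLMT22}
\small
\bibitem[BZ21]{BZ21} J.~Brieussel and T.~Zheng, \emph{Speed of random walks, isoperimetry and compression of finitely generated groups}, Ann. of Math. 193 (2021).
\bibitem[CD25]{CD25} C.~Correia and V.~Dumoncel, \emph{Isoperimetric profiles of lamplighter-like groups}, arXiv:2506.13235.
\bibitem[CD26]{CD26} C.~Correia and V.~Dumoncel, \emph{On quantitative orbit equivalence for lamplighter-like groups}, arXiv:2604.14945.
\bibitem[CSC93]{CSC93} T.~Coulhon and L.~Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana 9 (1993).
\bibitem[DKLMT22]{DKLMT22} T.~Delabie, J.~Koivisto, F.~Le Ma\^itre and R.~Tessera, \emph{Quantitative measure equivalence between amenable groups}, Ann. H. Lebesgue 5 (2022).
\bibitem[Dum26]{Dum26} V.~Dumoncel, \emph{Analytic, geometric and measured aspects of lamplighter-like groups}, PhD thesis, arXiv:2609.33756.
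\bibitem[Ers03]{Ers03} A.~Erschler, \emph{On isoperimetric profiles of finitely generated groups}, Geom. Dedicata 100 (2003).
\bibitem[EZ20]{EZ20} A.~Erschler and T.~Zheng, \emph{Isoperimetric inequalities, shapes of F\o lner sets and groups with Shalom's property $H_{\mathrm{FD}}$}, Ann. Inst. Fourier 70 (2020).
\bibitem[Fou77]{Fou77} J.~Fournier, \emph{Sharpness in Young's inequality for convolution}, Pacific J. Math. 72 (1977).
\bibitem[GT24]{GT24} A.~Genevois and R.~Tessera, \emph{Lamplighter-like geometry of groups}, preprint (2024).
\bibitem[Lub94]{Lub94} A.~Lubotzky, \emph{Discrete groups, expanding graphs and invariant measures}, Birkh\"auser, 1994.
\bibitem[Muk25]{Muk25} M.~Mukherjee, \emph{Exact versus monotone isoperimetric profiles of finitely generated groups}, arXiv:2509.22260.
\bibitem[SCZ16]{SCZ16} L.~Saloff-Coste and T.~Zheng, \emph{Random walks and isoperimetric profiles under moment conditions}, Ann. Probab. 44 (2016).
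\bibitem[SCZ21]{SCZ21} L.~Saloff-Coste and T.~Zheng, \emph{Isoperimetric profiles and random walks on some groups defined by piecewise actions}, Probab. Theory Related Fields 181 (2021).
\end{thebibliography}

\end{document}
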